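\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{THEOREM}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Negative scattering length and binding]{Negative scattering length implies binding,\\ but possibly for only one particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bosons whose pair potential has scattering length $a<0$ are known to bind for some particle number. For finite-range potentials we show that, if $a=0$, the absence of bound states forces the three-body scattering hypervolume to be non-negative, and that $O(a^{-2})$ particles suffice for binding near such a potential. We also construct, for every $a<0$, a smooth finite-range potential for which $N$ bosons have a bound state if and only if $N=3$. This answers a question of Seiringer in the negative.
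\end{abstract}

\maketitle

Whether two quantum particles bind is a question about a single Schr\"odinger operator on $\R^3$, and is well understood. For three or more particles there are few general criteria, and it is natural to ask how much can be inferred from low-energy scattering data. Seiringer \cite{S} proved that bosons with an integrable, radial pair potential of negative scattering length bind for at least one particle number. He left open whether they always bind for infinitely many.

In this article we sharpen Seiringer's theorem and answer his question. When the scattering length vanishes, the absence of bound states turns out to impose a sign condition on a three-body quantity. When it is small and negative, the same quantity bounds the number of particles needed for binding. The answer to the question is negative: there are potentials with negative scattering length that bind for exactly one particle number.

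We study
$$
H_N=-\sum_{i=1}^N\Delta_i+\sum_{1\le i<j\le N}v(x_i-x_j),\qquad x_i\in\R^3 .
$$
The potential $v:\R^3\to\R\cup\{+\infty\}$ is even and integrable outside some ball, and its negative part is in $L^{3/2}(\R^3)$. Hard cores are thus allowed. Let $E_N$ be the infimum of the quadratic form of $H_N$ over normalized $H^1$-functions; $H_N\ge0$ means $E_N\ge 0$. The infimum is the same for symmetric functions, so all our results apply to bosons.

We call $v$ \emph{regular} if it is bounded, radial and compactly supported. In that case, let $h_N$ be $H_N$ with the center of mass removed. By the HVZ Theorem \cite{RS4}, its essential spectrum is $[\Sigma_N,\infty)$, where $\Sigma_N=\min_{1\le n<N}(E_n+E_{N-n})$ and $E_1=0$. In particular, $E_N\le\Sigma_N$. We say that $N$ particles have a \emph{bound state} if $E_N$ is an eigenvalue of $h_N$. This holds whenever $E_N<\Sigma_N$.

The \emph{scattering length} $a\in[-\infty,\infty)$ is given by
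\begin{equation}\label{def:a}
8\pi a=\inf\left\{\int_{\R^3}\left(2|\nabla f|^2+vf^2\right)\,:\,f-1\in H^1(\R^3)\text{ real, compactly supported}\right\}.
\end{equation}
For the potentials considered in \cite{S}, this agrees with the definition used there. For regular $v$ supported in $\{|x|\le R_0\}$ it has the following standard description (see \cite[App.~C]{LSSY}). Let $y''(r)=\frac12v(r)y(r)$, $y(0)=0$, $y'(0)=1$. Then $H_2\ge0$ if and only if $y>0$ on $(0,R_0]$ and $y'(R_0)\ge0$. The scattering length is finite if and only if, in addition, $y'(R_0)>0$. In that case
\begin{equation}\label{ode}
a=R_0-\frac{y(R_0)}{y'(R_0)},
\end{equation}
and $f_v(x)=y(|x|)/(y'(R_0)|x|)$ solves $-2\Delta f_v+vf_v=0$, with $f_v=1-a/|x|$ for $|x|\ge R_0$.

Suppose that $v$ is regular and $a=0$, so that $f_v=1$ for $|x|\ge R_0$. A smooth, real, symmetric and translation-invariant function $u(x_1,x_2,x_3)$ will be called \emph{admissible} if it equals $1$ when the diameter of $\{x_1,x_2,x_3\}$ is large. For $\phi_u=u\prod_{i<j}f_v(x_i-x_j)$, the function $H_3\phi_u$ has compact support modulo translations. We set
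$$
D(u)=\int_{\R^6}(\phi_u\,H_3\phi_u)(0,x_2,x_3)\,dx_2\,dx_3,\qquad D=\inf_{u\text{ admissible}}D(u)\in[-\infty,\infty).
$$
Up to normalization, this is a variational version of Tan's \emph{three-body scattering hypervolume} \cite{T}.

Our first result is the following.

\begin{Theorem}\label{thm1}
Assume that $H_N\ge0$ for all $N\ge2$. Then $a\ge0$. If $v$ is regular, then either $a>0$, or $a=0$ and $D\ge0$.
\end{Theorem}

The first statement contains the theorem of \cite{S}, without radial symmetry or local integrability. The criterion itself appears already in the physics literature in work of Bruch \cite{Br}, who applied it to Lennard-Jones and Morse potentials. The new point is the second statement. To see that it is a genuine restriction, put $w=f_v^2-1$. A short computation gives
$$
D\le D(1)=-\frac32\int_{\R^6}\nabla w(x)\cdot\nabla w(y)\,w(x-y)\,dx\,dy=-\frac32\int_{\R^3}|k|^2\,\widehat w(k)^3\frac{dk}{(2\pi)^3}.
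$$
Hence $v=2(1+w)^{-1/2}\Delta(1+w)^{1/2}$ has $a=0$ and $D<0$ for every non-zero radial $w\in C_0^\infty$ with $w>-1$ and $\widehat w\ge0$.

The second result is quantitative. It involves the finite universal constant
$$
m_*=\inf\left\{\int_{\R^3}\varphi^2\,:\,\varphi\in C_0^\infty(\R^3)\text{ real},\ \int_{\R^3}\left(|\nabla\varphi|^2-\varphi^4+\varphi^6\right)<0\right\}.
$$

\begin{Theorem}\label{thm2}
Let $v$ be regular with $a=0$. Let $v_\eps$ be regular potentials, supported in a common ball, with scattering lengths $a_\eps<0$ and $\|v_\eps-v\|_\infty\to0$ as $\eps\to0$. Let $N_\eps$ be the smallest number of particles for which $v_\eps$ has $E_N<0$. Then
$$
\limsup_{\eps\to0}\,a_\eps^2N_\eps\le\frac{m_*}{16\pi^2}\sqrt{\frac{\max\{D,0\}}6}\,.
$$
\end{Theorem}

Optimizing the parameters in the final estimate of \cite{S} gives only $N_\eps=O(a_\eps^{-4})$. The law $N_\eps\sim\sqrt D/a_\eps^2$ was predicted by Zwerger \cite{Z} from an effective theory with two- and three-body couplings; see also \cite{SSY}. Theorem~\ref{thm2} establishes the upper bound in this prediction. We do not prove a matching lower bound.

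Our last result shows that $a<0$ guarantees nothing more than one particle number with a bound state.

\begin{Theorem}\label{thm3}
For every $a\in(-\infty,0)$ there is a radial $v\in C_0^\infty(\R^3)$ with scattering length $a$ such that $E_3<0$ and
$$
E_N=\lfloor N/3\rfloor\,E_3\qquad\text{for all }N\ge2 .
$$
For this potential, $N\ge2$ particles have a bound state if and only if $N=3$.
\end{Theorem}

The potential has two wells inside a high barrier. A stiff well at distance $1$ is too shallow to bind a pair, a triangle or a tetrahedron, but it binds a straight chain of three particles. A soft well at distance $2$ makes room for the chain, and its depth is used to tune $a$. For geometric reasons no fourth particle can attach to the chain. Three-particle bound states without two-particle ones are well known, both for $a>0$ \cite{B} and for wells behind a barrier \cite{M}. The main work here is to exclude binding for all $N\ge4$ at once.

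The trial states for Theorems~\ref{thm1} and~\ref{thm2} are of Jastrow type \cite{J}, multiplied by a slowly varying product state as in \cite{S}. Three-body correlation factors have been used for repulsive three-body potentials in \cite{NRT,V}, and local cutoffs on the particle number are discussed in \cite{BOS}. The proof of Theorem~\ref{thm3} uses IMS localization and the harmonic approximation \cite{CFKS}, and a variant of Dyson's nearest-neighbor bound \cite{D}. We now turn to the proofs.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
\emph{Step 1: The trial state.} Let $f$ be real, even and bounded, with $f-1\in H^1$ and $f=1$ for $|x|\ge R$. Let $u$ be admissible, with $u=1$ if the diameter is at least $R$. Fix a smooth radial $0\le\beta\le1$ that equals $1$ for $|x|\le R$ and $0$ for $|x|\ge2R$. Fix also a smooth non-increasing $\zeta$ with $\zeta(t)=1$ for $t\le2$ and $\zeta(t)=0$ for $t\ge3$. Define
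$$
F_n=\prod_{i<j}f(x_i-x_j)\prod_{i<j<k}u(x_i,x_j,x_k)\prod_{i}\zeta\Big(\sum_{j\ne i}\beta(x_i-x_j)\Big),
$$
with indices in $\{1,\dots,n\}$. The last product equals $1$ for $n\le3$, and $F_0=F_1=1$. We write $F_A$ for this function of the particles in a set $A$, and $F=F_N$. For a real, $L^2$-normalized $g_0\in C_0^\infty(\R^3)$, let
$$
g(x)=L^{-3/2}g_0(x/L),\qquad G=\prod_{i=1}^Ng(x_i),\qquad\Psi=GF,\qquad\rho=N/L^3 .
$$
We take $\rho$ small. Constants $K$, and those in $O(\cdot)$, do not depend on $N$ or $L$.

For disjoint $A$ and $B$ we have
\begin{equation}\label{fac}
F_{A\cup B}=F_AF_B\ \text{ if }\operatorname{dist}(A,B)\ge2R,\qquad F_{A\cup B}^2\le KF_A^2F_B^2\ \text{ if }|A|\le3 .
\end{equation}
The equality is clear. For the inequality, note that where $F_{A\cup B}\ne0$, each particle has at most two others within distance $R$. Hence only a bounded number of the factors $f$ and $u$ that link $A$ to $B$ differ from $1$. The factors $\zeta$ can only increase when particles are removed.

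Let $A_i$ be the set of particles within distance $6R$ of $x_i$, including $i$, and let $B_i$ be its complement. Where $F\ne0$, we have $|A_i|\le k_0$ for a universal $k_0$, and
\begin{equation}\label{der}
F^2+|\nabla_iF|^2\le K\Big(1+\sum_{j\in A_i\setminus\{i\}}|\nabla f(x_i-x_j)|^2\Big)F_{B_i}^2 .
\end{equation}
Indeed, write $F=QQ'$, where $Q$ collects the factors $f$ and $u$ involving a particle of $A_i$, and the factors $\zeta$ indexed by $A_i$. Then $Q$ has a bounded number of non-trivial factors, $Q'$ is locally independent of $x_i$, and $|Q'|\le|F_{B_i}|$. If $\nabla f$ and $\Delta f$ are bounded, the same argument gives
\begin{equation}\label{der2}
F^2+|F\Delta_iF|\le KF_{B_i}^2 .
\end{equation}
Recall also that $\nabla F=0$ almost everywhere on $\{F=0\}$.

\emph{Step 2: Reduced densities.} Let $d\nu=g^2dx$ and $Z_n=\int F_n^2\,d\nu^n$, so that $\|\Psi\|^2=Z_N$. For $x\in\R^{3k}$ and $y\in\R^{3n}$, with $1\le k\le3$ and $k+n\le N$, let $\chi(x,y)$ be the indicator that all $|x_i-y_j|\ge2R$. A ball of radius $2R$ has $\nu$-measure at most $KL^{-3}$. Restricting the integral for $Z_{n+1}$ to $\chi=1$, with $k=1$, thus gives $Z_{n+1}\ge(1-K\rho)Z_n\ge Z_n/2$. Together with \eqref{fac} this yields
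$$
\int(1-\chi(x,y))F_n(y)^2\,d\nu^n(y)\le KnL^{-3}Z_{n-1}\le K\rho Z_n .
$$
Using \eqref{fac} once more, we obtain $\int F_{k+n}(x,y)^2d\nu^n(y)=F_k(x)^2Z_n(1+O(\rho))$. The case $k=1$ shows that $Z_{n+1}=Z_n(1+O(\rho))$. Hence, uniformly in $x\in\R^{3k}$,
\begin{align}
\int F_N(x,y)^2\,d\nu^{N-k}(y)&=F_k(x)^2Z_N(1+O(\rho)),\label{m1}\\
\int\chi(x,y)F_{N-k}(y)^2\,d\nu^{N-k}(y)&=Z_N(1+O(\rho)).\label{m2}
\end{align}

Join two particles if their distance is less than $2R$, and call the connected components \emph{groups}. By \eqref{fac}, $F$ factorizes over the groups. If the group of $i$ has at least $m$ members, $m\in\{3,4\}$, then $|A_i|\ge m$. Consider the integral of the right side of \eqref{der} or \eqref{der2} with respect to $\nu^N$, over the configurations with $m\le|A_i|\le k_0$. Summing over the possible sets $A_i$, we see that it is at most
\begin{equation}\label{big}
K\sum_{k=m}^{k_0}(NL^{-3})^{k-1}Z_{N-k}\le K\rho^{m-1}Z_N .
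\end{equation}

\emph{Step 3: Negative scattering length.} Let $a<0$. Choose $f$ in \eqref{def:a} such that $e=2|\nabla f|^2+vf^2$ is integrable with $\int e<0$. Replacing $f$ by $\min\{|f|,M\}$ with $M$ large, we may take it bounded. Replacing it by $[(f(x)^2+f(-x)^2)/2]^{1/2}$, which does not increase $\int|\nabla f|^2$, we may take it even. Let $u=1$. We have
$$
\langle\Psi|H_N\Psi\rangle=\int\Big(|\nabla F|^2+\sum_{i<j}v(x_i-x_j)F^2\Big)d\nu^N-\int F^2G\Delta G .
$$
By \eqref{m1} with $k=1$, the last term is $O(NL^{-2}Z_N)$. We evaluate the potential energy by \eqref{m1} with $k=2$. In $|\nabla F|^2$, single particles contribute nothing. Groups of two are evaluated by \eqref{m2}, and larger groups are bounded by \eqref{der} and \eqref{big} with $m=3$. This gives
$$
\frac{E_N}N\le\frac{N-1}2\int e(x-y)\,d\nu(x)\,d\nu(y)+K\rho^2+KL^{-2}.
$$
Let $N,L\to\infty$ with $\rho$ fixed. By dominated convergence the right side tends to $\frac12\rho\|g_0\|_4^4\int e+K\rho^2$, which is negative for small $\rho$. This proves the first statement of Theorem~\ref{thm1}.

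\emph{Step 4: Small scattering length.} Let $v$ and $v_\eps$ be as in Theorem~\ref{thm2}, but without assuming a sign for $a_\eps$. Let all supports lie in $\{|x|\le R_0\}$. Fix an admissible $u$, and $R\ge2R_0$ as in Step~1. By continuous dependence of the solution $y$ on the potential, $a_\eps\to0$ and $f_{v_\eps}\to f_v$ uniformly. Take a smooth radial $\xi$ that vanishes for $|x|\le R_0$ and equals $1$ for $|x|\ge2R_0$, and choose
$$
f=f_{v_\eps}+a_\eps\,\xi/|x| .
$$
Then $f=1$ for $|x|\ge R$. Since $f_v'(r)=(2r^2)^{-1}\int_0^rv f_v\,s^2ds$, and likewise for $v_\eps$, the functions $f$, $\nabla f$, $\Delta f$ converge in $L^\infty$ to $f_v$, $\nabla f_v$, $\Delta f_v$. In particular, the constants above are uniform for small $\eps$.

From now on $H_N$ and $E_N$ refer to $v_\eps$. Integrating by parts in the other direction, we find
$$
\langle\Psi|H_N\Psi\rangle=\int F^2|\nabla G|^2+\int F\,H_NF\,d\nu^N .
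$$
By \eqref{m1}, the first term is $NL^{-2}\|\nabla g_0\|_2^2Z_N(1+O(\rho))$. For the second we use that, almost everywhere,
$$
F\,H_NF=\sum_{\text{groups }C}(F_C\,H_CF_C)\,F_{C^c}^2 ,
$$
where $H_C$ is the Hamiltonian of the particles in $C$. Single particles again contribute nothing. For a pair, $F_CH_CF_C$ is the function
$$
f\,(-2\Delta+v_\eps)f=-2a_\eps f\,\Delta(\xi/|x|)
$$
of the relative coordinate. It is $O(a_\eps)$, is supported in $\{|x|\le R\}$, and has integral $8\pi a_\eps(1+o(1))$. For a group of three, $F_CH_CF_C$ converges uniformly to the integrand of $D(u)$, which vanishes unless the three particles form a group. We evaluate these two contributions by \eqref{m2}. Groups of four or more contribute $O(N\rho^3Z_N)$, by \eqref{der2} and \eqref{big} with $m=4$.

Consequently, if $N,L\to\infty$ and $\rho\to0$ as $\eps\to0$, then
\begin{equation}\label{up}
\frac{E_N}N\le\frac{\|\nabla g_0\|_2^2}{L^2}+4\pi a_\eps\rho\|g_0\|_4^4+\frac{D(u)}6\rho^2\|g_0\|_6^6+o\left(L^{-2}+|a_\eps|\rho+\rho^2\right).
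\end{equation}

\emph{Step 5: Choice of parameters.} If $a=0$ and $D<0$, take $v_\eps=v$, a function $u$ with $D(u)<0$, and $N=\lceil L^{5/2}\rceil$. Then $\rho^2\gg L^{-2}$, so $E_N<0$ for large $L$ by \eqref{up}. This completes the proof of Theorem~\ref{thm1}.

For Theorem~\ref{thm2}, let $6\kappa>\max\{D,0\}$ and choose $u$ with $D(u)\le6\kappa$. Let $\varphi$ be as in the definition of $m_*$, and put $m=\int\varphi^2$ and $\alpha=4\pi|a_\eps|$. With $g_0=\varphi/\sqrt m$, $L=\sqrt\kappa/\alpha$ and $N=\lceil m\sqrt\kappa/\alpha^2\rceil$, the bound \eqref{up} becomes
$$
\frac{E_N}N\le\frac{\alpha^2}{m\kappa}\left(\int_{\R^3}\left(|\nabla\varphi|^2-\varphi^4+\varphi^6\right)+o(1)\right).
$$
This is negative for small $\eps$, so $\limsup a_\eps^2N_\eps\le m\sqrt\kappa/(16\pi^2)$. Taking the infimum over $\varphi$ and $\kappa$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
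Replacing $v$ by $\ell^{-2}v(\cdot/\ell)$ multiplies $a$ by $\ell$ and turns $H_N$ into an operator unitarily equivalent to $\ell^{-2}H_N$. It therefore suffices to find one example with $-\infty<a<0$.

We use the IMS formula in the following form. Given finitely many real Lipschitz functions $\theta_j$, put $J_{\mathcal A}=\prod_{j\in\mathcal A}\sin\theta_j\prod_{j\notin\mathcal A}\cos\theta_j$ for each set $\mathcal A$ of indices. Then $\sum_{\mathcal A}J_{\mathcal A}^2=1$ and, as quadratic forms,
\begin{equation}\label{ims}
H_n=\sum_{\mathcal A}J_{\mathcal A}\Big(H_n-\sum_j|\nabla\theta_j|^2\Big)J_{\mathcal A}.
\end{equation}

\emph{Step 1: The potential.} We need two facts about points in $\R^3$.
\begin{itemize}
\item[(G1)] No five points have all mutual distances equal to $1$.
\item[(G2)] If $|x-z|=|x'-z|=1$ and $|x-x'|=2$, then no point $y$ has all its distances to $x,x',z$ in $\{1,2\}$.
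\end{itemize}
For (G2), note that $z$ is the midpoint of $x$ and $x'$, so $|y-x|^2+|y-x'|^2=2|y-z|^2+2$. The left side would lie in $\{2,5,8\}$ and the right side in $\{4,10\}$. By compactness there is a $\delta\in(0,1/10)$ such that both facts remain true when each prescribed distance is allowed an error of at most $\delta$.

Fix non-negative radial functions $U,W_1,W_2\in C_0^\infty(\R^3)$ with the following properties, where $r=|x|$:
\begin{itemize}
\item $U=(r-1)^2$ for $|r-1|\le\delta$, $U=0$ for $|r-2|\le\delta/2$, and $U>0$ for all other $r\le50$;
\item $W_1\le1$, $W_1=1$ for $|r-1|\le\delta/2$, and $W_1=0$ for $|r-1|\ge\delta$;
\item $W_2\le1$, $W_2\not\equiv0$, and $W_2=0$ for $|r-2|\ge\delta/2$.
\end{itemize}
Let $u_0>0$ be the minimum of $U$ on $\{r\le50,\ |r-1|\ge\delta,\ |r-2|\ge\delta\}$. We take
$$
v=\omega^2U-\mu\omega W_1-\lambda W_2,\qquad\mu=1.37 .
$$
Using $W_2$ as a trial function, we find a $\Lambda\ge1$, independent of $\omega$, such that $E_2<0$ for $\lambda\ge\Lambda$. Below, $|\lambda|\le\Lambda$ and $\omega$ is large. The constants $K$ and the required size of $\omega$ depend neither on $\lambda$ nor on the number of particles.

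We shall use that, for a positive definite $k\times k$ matrix $M$, the operator $-\nabla\cdot M\nabla+|t|^2$ on $L^2(\R^k)$ has ground state energy $\tr M^{1/2}$.

\emph{Step 2: Three particles bind.} We claim that there is a $\gamma>0$ such that, for large $\omega$,
\begin{equation}\label{e3}
E_3\le-\gamma\omega .
\end{equation}
Let $s_j=|x_j-x_3|-1$ for $j=1,2$, and let $c$ be the cosine of the angle at $x_3$. In these variables the measure is a constant times $(1+s_1)^2(1+s_2)^2ds_1\,ds_2\,dc$. Moreover $|\nabla s_j|^2=2$ and $\nabla s_1\cdot\nabla s_2=c$, and $\nabla c$ is bounded for small $s$.

Take the trial function $\psi(\sqrt\omega\,s)\xi(c)$ for $h_3$, with real $\psi\in C_0^\infty(\R^2)$ and smooth real $\xi$ supported close to $c=-1$. For large $\omega$ we have $\big||x_1-x_2|-2\big|\le\delta/2$ on its support, so $|v(x_1-x_2)|\le\Lambda$ there. As $\omega\to\infty$, its Rayleigh quotient divided by $\omega$ converges, uniformly in $\lambda$, to that of $\psi$ for
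$$
-\nabla\cdot\begin{pmatrix}2&\bar c\\ \bar c&2\end{pmatrix}\nabla+|t|^2-2\mu,\qquad\bar c=\frac{\int c\,\xi^2\,dc}{\int\xi^2\,dc}.
$$
The ground state energy of this operator is $\sqrt{2+\bar c}+\sqrt{2-\bar c}-2\mu$. It is negative for $\bar c$ close to $-1$, since $1+\sqrt3<2.74$. This proves \eqref{e3}.

\emph{Step 3: A rough lower bound.} For a configuration of $n$ particles, let $q$ be the number of triples that have diameter at most $3$ and distance more than $40$ from all other particles. We shall show that
\begin{equation}\label{rough}
H_n\ge-Kn-4\omega q\quad\text{for all }n,\qquad\text{and}\qquad H_2\ge0\quad\text{if }\lambda=0 .
\end{equation}

Let $\eta=\omega^{-2/5}$. Let $\vartheta(r)$ equal $\pi/2$ for $|r-1|\le\eta$, vanish for $|r-1|\ge2\eta$, and be linear in between. Apply \eqref{ims} to the functions $\vartheta(r_{ij})$, where $r_{ij}=|x_i-x_j|$. The terms are then indexed by graphs $\Gamma$ on $\{1,\dots,n\}$, and $v$ is replaced by $\tilde v-\lambda W_2$, with
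$$
\tilde v=\omega^2U-\mu\omega W_1-2\vartheta'^2 .
$$
Fix $\Gamma$ and work on the support of $J_\Gamma$. For an edge we have $|r_{ij}-1|\le2\eta$, and
\begin{equation}\label{edge}
\tilde v\ge\omega^2(r_{ij}-1)^2-\mu\omega-5\omega^{4/5}\ge-2\omega .
\end{equation}
For a non-edge we have $|r_{ij}-1|\ge\eta$, and hence $\tilde v\ge0$. Call a non-edge \emph{blocked} if $r_{ij}\le50$ and $|r_{ij}-2|\ge\delta$, and let $b$ be the number of blocked pairs. Each of them has $\tilde v\ge\frac12\omega^{6/5}$. By a \emph{path} we mean three vertices with exactly two edges among them. Then (G2) implies:
\begin{itemize}
\item[$(*)$] Any four particles with mutual distances at most $50$ that include a path also include a blocked pair.
\end{itemize}

We also need a counting bound. Partition $\R^3$ into cubes $Q$ of side $1/4$, so that two particles in the same cube form a blocked pair. Suppose a set of particles occupies $k$ cubes, with occupation numbers $n_Q\ge1$. Since $n_Q^2\le1+4\binom{n_Q}2$, the number of its pairs at distance at most $3$ is bounded by
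\begin{equation}\label{count}
K\sum_Qn_Q^2\le K(k+4b).
\end{equation}
In particular, the terms $-\lambda W_2$ sum to at least $-K(n+b)$. It remains to consider the edges, which we do for each connected component of $\Gamma$.

(a) \emph{Complete components.} By (G1) these have at most four vertices. Consider one with $k\in\{2,3,4\}$ vertices, and let $s$ be the vector of the $\binom k2$ numbers $r_{ij}-1$. For edges $e,e'$ we have $\Delta s_e=O(1)$ and $\nabla s_e\cdot\nabla s_{e'}=M_{ee'}+O(\eta)$. Here $M_{ee}=2$, $M_{ee'}=1/2$ if $e\ne e'$ share a vertex, and $M_{ee'}=0$ otherwise. The eigenvalues of $M$ are as follows:
$$
\begin{array}{c|c|c|c}
k&\text{eigenvalues}&\tr M^{1/2}&\mu\binom k2\\ \hline
2&2&\sqrt2>1.41&1.37\\
3&3,\ 3/2,\ 3/2&\sqrt3+\sqrt6>4.18&4.11\\
4&4,\ 2,\ 2,\ 2,\ 1,\ 1&4+3\sqrt2>8.24&8.22
\end{array}
$$
The positive function $\psi=\exp(-\frac\omega2\,s\cdot M^{-1/2}s)$ satisfies
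$$
-\Delta\psi/\psi=\omega\tr M^{1/2}-\omega^2|s|^2+O(\omega\eta+\omega^2\eta^3),
$$
and the error is $O(\omega^{4/5})$. We have $\int|\nabla\Phi|^2\ge\int(-\Delta\psi/\psi)|\Phi|^2$ for $\Phi$ supported where all $|s_e|\le2\eta$. By \eqref{edge} and the table, the kinetic energy of the component plus the terms $\tilde v$ of its edges is therefore non-negative for large $\omega$. This already proves the second claim in \eqref{rough}.

(b) \emph{Components that are paths.} Each contributes at least $-4\omega$, by \eqref{edge}. If another particle lies within distance $40$ of the path, then by $(*)$ one of its vertices belongs to a blocked pair. Otherwise it is counted by $q$. There are thus at most $2b+q$ such components.

(c) \emph{The remaining components.} These have at least four vertices and are not complete. Each of their vertices lies in a connected set of four or five vertices that is not complete: take the whole component if it has four vertices, and use (G1) otherwise. This set has diameter at most $5$ and includes a path, so by $(*)$ it includes a blocked pair. All these components together therefore occupy at most $Kb$ cubes. By \eqref{count} they have at most $Kb$ edges, which contribute at least $-K\omega b$.

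Altogether, the operator in the term of \eqref{ims} indexed by $\Gamma$ is bounded below, on the support of $J_\Gamma$, by $(\frac12\omega^{6/5}-K\omega)b-Kn-4\omega q$. This proves \eqref{rough}.

\emph{Step 4: The scattering length.} Let $\lambda_c$ be the largest $\lambda$ for which $H_2\ge0$. Then $0\le\lambda_c<\Lambda$, by \eqref{rough} and the choice of $\Lambda$. Let $y_\lambda$ be the solution in \eqref{ode}. We have $y_{\lambda_c}'(R_0)=0$, since otherwise $H_2\ge0$ would persist for slightly larger $\lambda$. For $\lambda<\lambda_c$, integrating the derivative of the Wronskian gives
$$
y_\lambda'(R_0)\,y_{\lambda_c}(R_0)=\frac{\lambda_c-\lambda}2\int_0^{R_0}W_2\,y_\lambda\,y_{\lambda_c}\,dr>0 .
$$
By \eqref{ode}, $a$ is finite for $\lambda<\lambda_c$ and tends to $-\infty$ as $\lambda\uparrow\lambda_c$. For each large $\omega$ we fix $\lambda\in(-1,\lambda_c)$ such that $a<0$.

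Then $E_2=0$. It is not an eigenvalue of $h_2$, because a ground state would be radial and hence a multiple of $f_v\notin L^2$. On the other hand $E_3<0=\Sigma_3$, so three particles have a bound state.

\emph{Step 5: The size of a trimer.} For three particles with center of mass $X$, let $\sigma=\max_i|x_i-X|$. If $\sigma>2$, the diameter exceeds $3$ and $q=0$. By \eqref{e3} and \eqref{rough}, $h_3-E_3\ge\gamma\omega/2$ on functions that vanish for $\sigma\le2$. For $\ell\ge4$, an IMS localization with transition region $\ell/2\le\sigma\le\ell$ thus gives $h_3-E_3\ge\frac12\gamma\omega\1(\sigma\ge\ell)-K\ell^{-2}$. Since $h_3\ge E_3$, it follows that
\begin{equation}\label{tail}
\ell^{-2}\,\1(\sigma\ge\ell)\le\frac K\omega\left(h_3-E_3+\ell^{-4}\right)\qquad\text{for all }\ell\ge4 .
\end{equation}

\emph{Step 6: No binding for $N\ge4$.} For a triple $C\subset\{1,\dots,N\}$, define $X_C$ and $\sigma_C$ as above, and let
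$$
d_C=\min_{j\notin C}|x_j-X_C|,\qquad\tau_C=\frac{d_C}{\sigma_C+2}.
$$
Call $C$ \emph{isolated} if $\tau_C\ge4$. In that case $d_C\ge8$, and $C$ has distance at least $3\sigma_C+8$ from all other particles. Distinct isolated triples are disjoint, since otherwise we would have both $3\sigma_C+8\le2\sigma_{C'}$ and $3\sigma_{C'}+8\le2\sigma_C$.

Let $\theta_C$ equal $0$ for $\tau_C\le4$, equal $\pi/2$ for $\tau_C\ge5$, and be linear in $\tau_C$ in between. The Lipschitz constants of $d_C$ and $\sigma_C$ do not depend on $N$, so
\begin{equation}\label{grad}
|\nabla\theta_C|^2\le Kd_C^{-2}\,\1(4\le\tau_C\le5).
\end{equation}
Apply \eqref{ims} to these functions. The terms are indexed by families $\F$ of triples. Where $J_\F\ne0$, the members of $\F$ are isolated, hence disjoint, and all other triples have $\tau_C<5$. Fix $\F$. The inequalities below are meant for functions $\Phi=J_\F\Psi$, with $\Psi\in H^1(\R^{3N})$.

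Let $S$ be the set of particles not covered by $\F$, and $m=|S|$. Write
$$
H_N=\sum_{C\in\F}H_C+H_S+I,
$$
where $I$ is the interaction between different parts of this partition. The pairs occurring in $I$ have distance at least $8$. Hence $I\ge u_0\omega^2p$, where $p$ is the number of these pairs at distance at most $50$.

Consider $C\in\F$. We have $H_C=h_C-\frac13\Delta_{X_C}$, where $h_C$ is a copy of $h_3$. Fix all variables except $X_C$, and divide $\R^3$ into the Voronoi cells of the points $x_j$, $j\notin C$. Along a ray from $x_j$, restricted to its cell, the radial variable $r$ equals $d_C$, and $\Phi=0$ for $r\le8$. The Schwarz inequality gives $|\Phi(r)|^2\le\frac18\int|\partial_s\Phi|^2s^2ds$, with the integral over this part of the ray. Multiplying by $r^{-4}$ and integrating against $r^2dr$ over $r\ge8$, and then over angles and cells, we obtain
\begin{equation}\label{hardy}
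-\Delta_{X_C}\ge64\,d_C^{-4}.
\end{equation}
This repulsion will pay for the localization error. If $d_C\ge40$ and $\tau_C\le5$, then $\sigma_C\ge d_C/10$. For fixed $X_C$ and fixed $x_j$, $j\notin C$, the number $d_C$ is a constant, so we may apply \eqref{tail} with $\ell=d_C/10$. Together with \eqref{grad} this gives, for large $\omega$,
$$
|\nabla\theta_C|^2\le h_C-E_3+d_C^{-4}+K\1(d_C<40).
$$
If $d_C<40$, then $\sigma_C<8$, and $C$ meets one of the pairs counted by $p$. This happens for at most $2p$ members of $\F$. Using \eqref{hardy}, we conclude that
\begin{equation}\label{trimers}
\sum_{C\in\F}\left(H_C-|\nabla\theta_C|^2\right)+I\ge|\F|E_3+20\sum_{C\in\F}d_C^{-4}+(u_0\omega^2-K)p .
\end{equation}

A triple $C\notin\F$ with $\nabla\theta_C\ne0$ is isolated, and is therefore contained in $S$. We distinguish two cases.

If $m\le2$, there are no such triples, and $H_S\ge0$. Moreover $|\F|=\lfloor N/3\rfloor\ge1$. By \eqref{trimers}, the operator $H_N-\sum_C|\nabla\theta_C|^2$ is at least $\lfloor N/3\rfloor E_3+\min_Cd_C^{-4}$.

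If $m\ge3$, there are at most $m/3$ such triples, and their total error is at most $Km$. By \eqref{rough}, $H_S\ge-Km-4\omega q$, where $q$ refers to the particles in $S$ alone. A triple $C$ counted by $q$ has $\sigma_C\le2$ and $\tau_C<5$, so another particle lies within distance $22$ of it. That particle cannot be in $S$. Since the triples counted by $q$ are disjoint, it follows that $q\le p$. For large $\omega$, \eqref{trimers} now gives
$$
H_N-\sum_C|\nabla\theta_C|^2\ge|\F|E_3-Km\ge\lfloor N/3\rfloor E_3+\left(\frac{\gamma\omega}5-K\right)m\ge\lfloor N/3\rfloor E_3+1 .
$$
Here we used \eqref{e3} and $\lfloor N/3\rfloor-|\F|=\lfloor m/3\rfloor\ge m/5$.

Summing over $\F$, we find that for one sufficiently large $\omega$ and all $N\ge4$,
$$
H_N\ge\lfloor N/3\rfloor E_3+P,\qquad P=\min\Big\{1,\ \min_Cd_C^{-4}\Big\}>0 .
$$
Since $P$ is translation invariant, the same bound holds for $h_N$. On the other hand, $E_N\le\Sigma_N\le E_3+E_{N-3}$, so $\Sigma_N\le\lfloor N/3\rfloor E_3$ by induction. Therefore $E_N=\Sigma_N=\lfloor N/3\rfloor E_3$. As $P$ is strictly positive, this number is not an eigenvalue of $h_N$.
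\end{proof}

\end{document}
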